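\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\calg}{\mathcal G}
\newcommand{\calm}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\cals}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Finite generation of finite type invariants\\ of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of the finiteness theorem of
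Cochran and Melvin \cite[Theorem 2.1]{CM}, the basic structural result in
their theory of finite type invariants of arbitrary compact oriented
$3$-manifolds. The proof also applies to manifolds with marked boundary, for
which finiteness was left open in \cite[\S7]{CM}.

The theorem says that the invariants of bounded degree on any one
$H_1$-bordism class are finitely generated. For homology spheres it is due
to Ohtsuki \cite{O}, and was reproved by Garoufalidis and Levine \cite{GL}.
The general proof in \cite{CM} starts from a surgery presentation of the
manifold in $S^3$. It puts links into a normal form by means of Levine's
classification up to surgery equivalence \cite{L}, which rests on
refinements of Milnor's triple linking numbers, and then reduces the normal
forms to a finite list by a braiding relation. A further argument adapts all
this to manifolds with boundary.

Here no link is put into normal form. We simplify just {\sl one\/}
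component, drill it out, and leave the others to an induction on the degree.
The tools are crossing changes and handle slides.

We begin with the definitions, which are those of \cite{CM}. All
$3$-manifolds are compact and oriented, possibly with boundary, and are
connected until Remark \ref{rem:disc}. Homeomorphisms preserve orientation,
and links lie in the interior. The result of surgery on a framed link $L$ in
$M$ is written $M_L$.

\begin{definition}
Call a framed link $L$ in $M$ {\it admissible\/} if its components are
null-homologous and its linking matrix is diagonal with diagonal entries
$\pm1$. For such a link put
$$
[M,L]=\sum_{S\subseteq L}(-1)^{|S|}M_S ,
$$
a formal sum of homeomorphism classes indexed by the sublinks $S$ of $L$,
where $|S|$ counts components.
\end{definition}

If $C$ is a knot and $L\cup C$ is admissible, then $L$ stays admissible in
$M_C$ with the same framings. Separating the sublinks that contain $C$ from
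those that do not gives
\begin{equation}\label{eq:basic}
[M,L\cup C]=[M,L]-[M_C,L].
\end{equation}

\begin{definition}
An {\it $H_1$-bordism\/} from $M$ to $N$ is a connected oriented cobordism,
a product along the boundary, into which both $M$ and $N$ include by
isomorphisms on $H_1$. Write $\cals(M)$ for the set of homeomorphism classes
of manifolds $H_1$-bordant to $M$, and $\calm(M)$ for the free abelian group
on this set. The elements $[N,L]$, with $N\in\cals(M)$ and $L$ admissible
with $\ell$ components, span a subgroup $\calm_\ell(M)$, and these subgroups
decrease by \eqref{eq:basic}. For a Noetherian ring $A$, put
$$
\calg_\ell(M)=\calm_\ell(M)/\calm_{\ell+1}(M),\qquad
\calo^A_\ell(M)=\mathrm{Hom}\bigl(\calm(M)/\calm_{\ell+1}(M),A\bigr).
$$
The elements of $\calo^A_\ell(M)$ are the {\it finite type invariants\/} of
degree at most $\ell$.
\end{definition}

A {\it marking\/} of $M$ is an identification of $\p M$ with a fixed
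surface. Surgeries and bordisms carry markings along. Requiring all
homeomorphisms and bordisms to respect markings leads to groups
$\calg^\p_\ell(M)$, and forgetting the marking maps $\calg^\p_\ell(M)$ onto
$\calg_\ell(M)$.

As in \cite{CM}, we use the following description of $\cals(M)$.

\begin{proposition}\label{prop:bordism}
{\rm (Gerges; see \cite{CGO})} Two $3$-manifolds, marked or not, are
$H_1$-bordant if and only if one is obtained from the other by a finite
sequence of surgeries on admissible knots.
\end{proposition}

The main result, proved in section 2, is the following.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} (finiteness theorem) {\it Let $M$ be
a compact oriented $3$-manifold and $\ell\ge0$. Then $\calg_\ell(M)$ is
finitely generated, as is $\calg^\p_\ell(M)$ for any marking of $M$.
Consequently the $A$-module $\calo^A_\ell(M)$ is finitely generated.}
\medskip

In fact we find finitely many knots in $M$ such that $\calg^\p_\ell(M)$ is a
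quotient of the direct sum of the groups $\calg^\p_{\ell-1}$ of their
exteriors.

In section 3 we recall the proof of Proposition \ref{prop:bordism}, since it
is stated in \cite{CM} only for closed manifolds. In section 4 we identify
the earlier results and ideas on which the argument draws.


\section{Finiteness}

\begin{theorem}\label{thm:main}
{\rm (finiteness theorem)} Let $M$ be a compact oriented $3$-manifold and
$\ell\ge0$. Then $\calg_\ell(M)$ is finitely generated, as is
$\calg^\p_\ell(M)$ for any marking of $M$. Consequently the $A$-module
$\calo^A_\ell(M)$ is finitely generated.
\end{theorem}

The last assertion follows from the first. Indeed
$\calm(M)/\calm_{\ell+1}(M)$ is an iterated extension of
$\calg_0(M),\dots,\calg_\ell(M)$, so $\calo^A_\ell(M)$ is a submodule of
some $A^n$. The first assertion follows in turn from the marked case.
Therefore {\sl in this section all manifolds are marked, and the superscript
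$\p$ is omitted}. The symbol $\sim$ denotes congruence modulo
$\calm_{\ell+1}(M)$.

Let $L$ be an oriented link in $M$ with null-homologous components. Its
exterior $E(L)$ is marked, on the new boundary tori, by the meridians
$\mu_i$ and the preferred longitudes. The kernel of $H_1(E(L))\to H_1(M)$ is
free on the $\mu_i$, and a knot $K$ whose class lies in this kernel has
class $\sum\lk(K,L_i)\mu_i$. Hence, when $L$ is admissible,
\begin{equation}\label{eq:ext}
\text{$J$ is admissible in $E(L)$}\iff\text{$J\cup L$ is admissible in $M$.}
\end{equation}

For oriented admissible links, write $(M,L)\approx(N,L')$ if the two pairs
are related by homeomorphisms and {\it moves\/} $(M,L)\to(M_C,L)$, where $C$
is a knot with $L\cup C$ admissible. A move can be undone by a move on the
core of the surgery torus. By \eqref{eq:ext}, the moves on a pair are
exactly the surgeries on admissible knots in its exterior. They preserve the
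preferred longitudes of $L$, since each $L_i$ bounds a surface missing $C$.

\begin{lemma}\label{lem:base}
{\rm (basepoint lemma)} Let $L$ have $\ell$ components.
\begin{enumerate}
\item[\rm a)] If $(M,L)\approx(N,L')$ then $[M,L]\sim[N,L']$.
\item[\rm b)] $\calg_\ell(M)$ is generated by the elements $[M,L]$, with $L$
in $M$ itself. In particular $\calg_0(M)$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is immediate from \eqref{eq:basic}. For b), take a generator
$[N,L]$ and a sequence of surgeries on admissible knots leading from $N$ to
$M$. Let $C$ be the first knot. Isotope $L$ off $C$, and then push strands
of $L$ across $C$ until every $\lk(L_i,C)$ is zero. This is an isotopy of
$L$ in $N$, and afterwards $[N,L]\sim[N_C,L]$ by a). Repeat with the
remaining knots.
\end{proof}

Next we attach an algebraic invariant to a single knot. Let
$\Gamma=\pi_1(M)$, $\Gamma_2=[\Gamma,\Gamma]$ and
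$\Gamma_3=[\Gamma,\Gamma_2]$, and set
$$
Q(M)=\Gamma_2/\Gamma_3 .
$$
This abelian group, written additively, is {\sl finitely generated}, since
the commutator induces an epimorphism $H_1(M)\otimes H_1(M)\to Q(M)$.
Conjugation acts trivially on it, so an oriented null-homologous knot $K$
has a well defined {\it class\/} $\cl K\in Q(M)$. Every element of $Q(M)$ is
the class of some knot.

\begin{lemma}\label{lem:comm}
{\rm (commutator lemma)} If $K$ and $K'$ are oriented admissible knots in
$M$ with the same framing and the same class, then $(M,K)\approx(M,K')$.
\end{lemma}

\begin{proof}
Suppose first that $K$ and $K'$ are freely homotopic. Then they differ by
isotopies and crossing changes. A crossing change is a move, namely $\pm1$
surgery on the boundary of a small disk that meets the knot in two points of
opposite sign. This settles the homotopic case, in every manifold.

The group $\Gamma_3$ is generated by the elements $gwg^{-1}w^{-1}$ with
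$g\in\Gamma$ and $w\in\Gamma_2$. So it remains to treat knots $K$ and $K'$
representing $k$ and $k\,gwg^{-1}w^{-1}$, where $k\in\Gamma_2$, and by the
first paragraph we may choose these representatives as we please.

The idea is to kill $w$ by surgery. Let $C$ be a $+1$-framed knot
representing $w$. The map $\pi_1(E(C))\to\Gamma$ is onto, and the framing
curve of $C$ maps to a conjugate of $w$. Hence $w$ has a lift
$\tilde w\in\pi_1(E(C))$ which is conjugate to the framing curve, and so is
trivial in $\pi_1(M_C)$. Choose lifts $\tilde g$ and $\tilde k$ of $g$ and
$k$, and multiply $\tilde k$ by a power of the meridian so that it becomes
null-homologous in $E(C)$. Now take $K$ and $K'$ in $E(C)$, representing
$$
\tilde k\qquad\text{and}\qquad
\tilde k\,\tilde g\tilde w\tilde g^{-1}\tilde w^{-1}.
$$
Both are null-homologous in $E(C)$, so surgery on $C$ is a move for each of
them. In $M_C$ they are homotopic, because $\tilde w$ has died. Therefore
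\[
(M,K)\approx(M_C,K)\approx(M_C,K')\approx(M,K').\qedhere
\]
\end{proof}

The next lemma records the familiar effect of handle slides.

\begin{lemma}\label{lem:slide}
{\rm (sliding lemma)} Let $U=U_0\cup\dots\cup U_n$ be an oriented framed
link with null-homologous components in a $3$-manifold $X$. Equip
$\bz^{n+1}$ with the form given by its linking matrix in the standard basis
$e_0,\dots,e_n$, and define $\kappa:\bz^{n+1}\to Q(X)$ by
$\kappa(e_i)=\cl{U_i}$. Then for every basis $v_0,\dots,v_n$ there is
another such link $V$, with linking matrix $(v_i\cdot v_j)$ and classes
$\cl{V_i}=\kappa(v_i)$, for which $X_V\cong X_U$.
\end{lemma}

\begin{proof}
Sliding $U_i$ over $U_j$ does not change the marked manifold $X_U$, and it
changes the linking matrix by the substitution $e_i\mapsto e_i+e_j$
\cite[\S5.1]{GS}. The new component is a band sum, and so represents a
product of conjugates of $U_i$ and $U_j$. Its class is thus
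$\cl{U_i}+\cl{U_j}$. These substitutions, together with reversing and
reordering components, generate $GL(n+1,\bz)$.
\end{proof}

Now let $\ell\ge1$, fix an admissible link $J$ in $M$ with $\ell-1$
components, and put $X=E(J)$. Define functions
$$
f_\pm:Q(X)\to\calg_\ell(M),\qquad f_\pm(a)=[M,J\cup K],
$$
where $K$ is any $\pm1$-framed null-homologous knot in $X$ of class $a$. If
$K'$ is another choice then $(X,K)\approx(X,K')$ by the commutator lemma.
Gluing the neighborhood of $J$ back in gives
$(M,J\cup K)\approx(M,J\cup K')$, so $f_\pm$ is well defined by
\ref{lem:base}a. Taking $K$ to be an unknot in a small ball, we see from
\eqref{eq:basic} that $f_\pm(0)=0$.

\begin{lemma}\label{lem:quad}
{\rm (quadratic lemma)} We have $f_-=-f_+$, and $f=f_+$ satisfies
$$
f(a+b+c)=f(a+b)+f(a+c)+f(b+c)-f(a)-f(b)-f(c).
$$
\end{lemma}

\begin{proof}
Let $U=U_0\cup\dots\cup U_n$ be an oriented admissible link in $X$, and let
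$\e_i$ be the sign of the framing of $U_i$. Doing the surgeries one at a
time, we obtain from \eqref{eq:basic} and \ref{lem:base}a
\begin{equation}\label{eq:sum}
[M,J]-[M_U,J]=\sum_i\,[M_{U_0\cup\dots\cup U_{i-1}},J\cup U_i]
\sim\sum_i f_{\e_i}\bigl(\cl{U_i}\bigr).
\end{equation}
The left side depends only on the marked manifold $X_U$, since $[M_U,J]$ is
an alternating sum of Dehn fillings of $X_U$.

Choose $U$ to have four components, with classes $0,a,b,c$ and framings
$-1,+1,+1,+1$. It can be made admissible because crossing changes between
different components adjust the linking numbers without affecting the
classes. The vectors
$$
v_0=(2,1,1,1),\quad v_1=(1,0,1,1),\quad v_2=(1,1,0,1),\quad v_3=(1,1,1,0)
$$
are orthogonal for the form $\mathrm{diag}(-1,1,1,1)$ and have squares
$-1,1,1,1$. In particular they form a basis of $\bz^4$. The sliding lemma
gives an admissible link $V$ with $X_V\cong X_U$, whose framings are
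$-1,+1,+1,+1$ and whose classes are $a+b+c$, $b+c$, $a+c$, $a+b$. Comparing
\eqref{eq:sum} for $U$ and for $V$ yields
$$
f_+(a)+f_+(b)+f_+(c)=f_-(a+b+c)+f_+(b+c)+f_+(a+c)+f_+(a+b).
$$
Putting $b=c=0$ shows that $f_-=-f_+$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of $\ref{thm:main}$]
We induct on $\ell$, for all marked manifolds at once. The case $\ell=0$ is
in \ref{lem:base}b, so let $\ell\ge1$. Choose a finite generating set $F$ of
$Q(M)$ with $0\in F=-F$, and let $T=F+F$. For each $t$ in the finite set
$T$, fix an oriented $+1$-framed knot $K_t$ in $M$ of class $t$.

We claim that $\calg_\ell(M)$ is generated by the elements $[M,J\cup K]$ in
which $K$ is a $+1$-framed knot whose class in $Q(M)$ lies in $T$. By
\ref{lem:base}b and the rule $f_-=-f_+$, it is enough to fix $J$ and
$X=E(J)$ as above and to express each $f(a)$ in terms of such elements. The
natural map $\rho:Q(X)\to Q(M)$ is onto, because $\pi_1(X)\to\pi_1(M)$ is.
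Writing $\rho(a)$ as a sum of elements of $F$, lifting them, and adding one
term from $\ker\rho$, we get
$$
a=u_1+\dots+u_n\qquad\text{with every }\rho(u_i)\in F.
$$
If $n\le2$ then $\rho(a)\in T$, as required. If $n\ge3$, apply the quadratic
lemma to $u_1$, $u_2$ and $u_3+\dots+u_n$. It expresses $f(a)$ through six
values of $f$ on shorter sums of the same kind, and the claim follows by
induction on $n$.

By Proposition \ref{prop:bordism}, the manifolds $Y\in\cals(E(K_t))$ are
precisely the exteriors of the pairs $(N,K)\approx(M,K_t)$. The marking of
$Y$ determines the pair, so there is a homomorphism
$$
\Phi_t:\calm(E(K_t))\to\calm(M),\qquad \Phi_t(Y)=N-N_K .
$$
If $J$ is any admissible link in $Y$, then $J\cup K$ is admissible in $N$ by
\eqref{eq:ext}, and
$$
\Phi_t[Y,J]=\sum_{S\subseteq J}(-1)^{|S|}(N_S-N_{S\cup K})=[N,J\cup K].
$$
Thus $\Phi_t$ raises the filtration by one, and together the $\Phi_t$ induce
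a map
\begin{equation}\label{eq:onto}
\bigoplus_{t\in T}\calg_{\ell-1}(E(K_t))\longrightarrow\calg_\ell(M).
\end{equation}
Let $[M,J\cup K]$ be one of the generators in the claim, with $\cl K=t$. The
commutator lemma gives $(M,K)\approx(M,K_t)$, and so this generator equals
$\Phi_t[E(K),J]$. Hence \eqref{eq:onto} is onto. Its domain is finitely
generated by induction, and the theorem is proved.
\end{proof}

\begin{remark}\label{rem:disc}
The same proof applies to disconnected $M$, with bordisms taken one
component at a time. Choose knots $K_t$ in each of the finitely many
components, and apply Lemmas \ref{lem:comm}--\ref{lem:quad} in the component
containing $K$.
\end{remark}

\begin{remark}
The induction gives an explicit bound. If $M$ is connected and $H_1(M)$ is
generated by $b$ elements, we may take $F$ to consist of $0$ and the
commutators of lifts of these elements, so that $|T|\le(b+1)^4$. Each
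$H_1(E(K_t))$ is generated by $b+1$ elements. By \eqref{eq:onto},
$\calg_\ell(M)$ is generated by at most $\bigl((b+1)\cdots(b+\ell)\bigr)^4$
elements.
\end{remark}

\begin{example}
Since $Q(S^3)$ and $Q(S^1\times D^2)$ vanish, the first two knots drilled
out of $S^3$ may be taken to form an unlink. It follows that
$\calg_1(S^3)=\calg_2(S^3)=0$, and that $\calg_3(S^3)$ is a quotient of
$\calg_1(E)$, where $E$ is the exterior of this unlink. Now $Q(E)\cong\bz$
is generated by a knot which completes the unlink to the Borromean rings.
Reversing orientation gives $f(-1)=f(1)$, and the quadratic lemma applied to
$n,1,-1$ then gives $f(n)=n^2f(1)$ by induction. So we recover Ohtsuki's
result \cite{O} that the Borromean rings generate $\calg_3(S^3)$.
\end{example}


\section{Bordism and surgery}

For completeness we give the standard handle argument for Proposition
\ref{prop:bordism} (cf.\ \cite{CGO}). It takes place away from the boundary,
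and so respects markings. From section 2 it uses only the homology of link
exteriors and the sliding lemma, neither of which depends on the
proposition.

\begin{proof}[Proof of $\ref{prop:bordism}$]
Suppose that $W$ is built from $M\times[0,1]$ by attaching $2$-handles along
a framed link $L$ with null-homologous components. Then
$H_1(M)\cong H_1(W)$. The map $H_1(M_L)\to H_1(W)$ is onto, and its kernel
is the free abelian group on the meridians modulo the framing curves, that
is, the cokernel of the linking matrix. So $W$ is an $H_1$-bordism exactly
when the linking matrix is unimodular. This applies to an admissible knot,
and stacking such bordisms proves one implication.

Conversely, let $W$ be an $H_1$-bordism from $M$ to $N$. Give it a handle
decomposition on $M\times[0,1]$ without $0$- or $4$-handles. Since
$H_1(M)\to H_1(W)$ is onto, the core of each $1$-handle can be closed up by
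an arc in $M\times\{1\}$ to a circle which is null-homologous in $W$. Push
this circle into the interior and do surgery on it. This replaces the
summand $S^1\times B^3$ contributed by the handle with $B^2\times S^2$, so
it trades the $1$-handle for a $2$-handle, and it does not change $H_1(W)$.
Turning $W$ upside down, trade the $3$-handles in the same way.

Now $W$ has only $2$-handles, attached along a link $L$ in $M$. The
components of $L$ are null-homologous because $H_1(M)\to H_1(W)$ is
injective, and so the linking matrix is unimodular by the first paragraph.
Add two distant unknots with framings $+1$ and $-1$, which does not change
$M_L$. The linking form is now unimodular, odd and indefinite, and every
such form has an orthogonal basis of vectors of square $\pm1$
\cite[Chapter II, Theorem 4.3]{MH}. By the sliding lemma, $N$ is obtained by
surgery on an admissible link in $M$. This surgery can be done one component
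at a time.
\end{proof}


\section{Relationships with earlier work}

Several steps above have counterparts in the earlier proofs. Identity
\eqref{eq:basic} and Lemma \ref{lem:base} are due to Ohtsuki \cite{O} for
homology spheres and to Cochran and Melvin \cite[1.4, 2.2, 2.3]{CM} in
general. The two conclusions of the quadratic lemma correspond to the
framing and braiding lemmas \cite[2.4, 2.5]{CM}, which go back to \cite{O}
and \cite{GL}. The braiding lemma concerns an unknotted component in a
surgery diagram, and for three bands it is a linearized lantern relation.
Our version applies to any knot and needs no diagram. The change of basis in
its proof is, up to signs, the reflection in $(1,1,1,1)$ familiar from
Wall's work on unimodular forms \cite{W}. Automorphisms of the linking form
were used to study admissible links by Habiro \cite{H2}.

The commutator lemma takes the place of Levine's classification \cite{L}. It
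is a statement about one knot, in the spirit of \cite{L} and of the
classification of closed manifolds up to surgery equivalence in \cite{CGO},
but its proof uses neither. It is the induction through knot exteriors that
makes a statement about one knot sufficient, and we know of no earlier use
of this induction.

The induction requires marked boundaries even when $M$ is closed. The marked
theory is the second of the three theories for bounded manifolds in
\cite[\S7]{CM}, and the third is obtained from it by restricting the allowed
markings. Theorem \ref{thm:main} therefore establishes finite generation for
both.

Finally, the calculus of claspers gives another approach to finiteness
questions \cite{H1} \cite{GGP} \cite{Ga}. Those papers chiefly concern the
Goussarov--Habiro filtration. For homology spheres it agrees with Ohtsuki's
after reindexing and inverting $2$ \cite{GGP}, but for general manifolds it
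differs from the filtration considered here. A comparison is outlined in
\cite[\S8.4]{H1}. No clasper calculus is used above.

\end{document}
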